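# Classification of $N=1$ Supersymmetric Evolutionary Equations of Arbitrary Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Wang classified the integrable scalar $\lambda$-homogeneous $N=1$ supersymmetric polynomial evolutionary equations for $\lambda>0$. We settle all remaining weights, in every order. For $\lambda=0$ there are exactly two nonlinear hierarchies, both linearizable, and for $\lambda<0$ there are none. One of the two is a nontrivial supersymmetric extension of the Ibragimov–Shabat hierarchy, which had been stated not to exist. As a consequence, we determine the possible principal parts of integrable polynomial equations that are not homogeneous.

## 1. Introduction

In the symmetry approach, an evolutionary equation is called integrable when it has infinitely many symmetries [10]. A classification is global if it covers all orders at once. Sanders and Wang obtained such results for classical scalar equations of positive weight [12] and of weight zero [13], using the symbolic representation and a theorem of Beukers [1]. Global results for two-component systems have appeared recently [9].

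For supersymmetric equations, Kiselev and Wolf carried out computer searches with positive weights [8], and bilinear equations have been classified by the three-soliton test [4]. The closest work to ours is that of Tian and Wang [16]. They considered polynomial equations

$$\Phi_t=K=\Phi_n+f(\Phi,u,\Phi_1,u_1,\dots,\Phi_{n-1},u_{n-1}),\qquad n\ge2, \tag{1}$$

where $\Phi(x,\theta,t)$ is fermionic, $\mathcal D=\partial_\theta+\theta\partial_x$, $u=\mathcal D\Phi$, and subscripts on fields count $x$-derivatives. When (1) is homogeneous and $\Phi$ has weight $\lambda>0$, they found eight nontrivial hierarchies and six trivial ones, all with $\lambda=\frac12$ or $\frac32$. Here trivial means that no fermions occur in the equation for the bosonic component.

They concluded in particular that the Ibragimov–Shabat equation [7]

$$v_t=v_3+3v^2v_2+9vv_1^2+3v^4v_1 \tag{2}$$

has no nontrivial integrable supersymmetric analogue. However, $v$ has weight $\frac12$ in (2), so an extension must have $\lambda=0$, a value their theorem does not cover.

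In this paper we classify (1) for all $\lambda\le0$. We find that the extension of (2) exists and is unique in this class. The main difficulty is the range $\lambda\le-\frac12$, where homogeneity does not bound the degree of $K$, so that no finite ansatz is available even at a fixed order. We handle it by attaching to (1) a pair of commuting ordinary differential operators of coprime orders and using the fact that their eigenfunctions are single-valued.

Section 2 contains the definitions and the classical results we use. Section 3 gives the list and the main theorem. Section 4 constructs symmetries of coprime order by the symbolic method, and Section 5 proves that the list is complete. Section 6 discusses the hypotheses. The integrability of the listed equations is proved in Appendix A.

## 2. Symmetries and bosonic limits of $N=1$ supersymmetric equations

Let $\mathfrak R$ be the superalgebra of complex polynomials without constant term in the odd variables $\Phi_k$ and the even variables $u_k$. We write $\partial=\partial_x=\mathcal D^2$. For odd $P$, let $X_P$ be the even derivation that commutes with $\mathcal D$ and sends $\Phi$ to $P$. The Fréchet derivative is defined by $P_*(Z)=X_Z(P)$ for odd $Z$. The bracket of odd elements,

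$$[P,Q]=P_*(Q)-Q_*(P),$$

extends to a super Lie bracket on $\mathfrak R$ [16, §2].

**Definition 2.1.** A *symmetry* of (1) is an element $Q\in\mathfrak R$ with $[K,Q]=0$. It is a *higher symmetry* if it is odd and has linear part $\Phi_m$ with $2\le m\ne n$. The equation is *integrable* if its symmetries form an infinite-dimensional space.

Higher symmetries of classical equations are defined in the same way. Let $t$ and $\tau$ denote the derivations $X_K$ and $X_Q$. Linearizing $[K,Q]=0$ gives, in both settings,

$$(Q_*)_t-(K_*)_\tau=[K_*,Q_*]. \tag{3}$$

We give $\Phi_k$ the weight $\lambda+k$ and $u_k$ the weight $\mu+k$, where $\mu=\lambda+\frac12$. Equation (1) is *$\lambda$-homogeneous* if all its monomials have weight $\lambda+n$. The homogeneous components of a symmetry are then symmetries.

Let $\mathfrak J$ be spanned by the odd monomials with at least three fermionic factors. It is an ideal in the Lie algebra of odd elements. Modulo $\mathfrak J$ we have $K=A\Phi$ and $Q=B\Phi$, where $A$ and $B$ are differential operators in $\partial$ with coefficients depending only on the $u_k$. The bosonic limit of (1) is $u_t=Au$, and $[K,Q]=0$ reduces to

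$$B_t-A_\tau=[A,B],\qquad u_t=Au,\quad u_\tau=Bu. \tag{4}$$

Applying (4) to $u$ shows that $Bu$ is a symmetry of the bosonic limit.

**Definition 2.2.** Let $A=\partial^n+\sum_{i<n}a_i\partial^i$, where $n\ge2$ and $a_i\in\mathbb C[u,\dots,u_{n-1}]$ has weight $n-i$. We call $A$ *$\mu$-admissible* if (4) holds for some operator $B$ with polynomial coefficients whose constant-coefficient part is $\partial^m$, with $2\le m\ne n$.

Thus a homogeneous equation (1) with a higher symmetry gives a $\mu$-admissible operator.

We use three classical results. In the first two, $u_t=u_n+g(u,\dots,u_{n-1})$ is a nonlinear homogeneous polynomial equation with a higher symmetry, and $u$ has weight $\mu$.

**Theorem A** [12]. *If $0<\mu<1$, then $\mu=\frac12$, and after rescaling $u$ the equation belongs to the hierarchy of (2).*

**Theorem B** [13]. *If $\mu=0$, then an invertible formal substitution $y=y(u)$ with $y(0)=0$ takes the equation to $y_t=y_n$, or to a member of the hierarchy of one of*

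$$y_t=y_3-2y_1^3,\qquad y_t=y_5+5y_2y_3-5y_1^2y_3-5y_1y_2^2+y_1^5. \tag{5}$$

These are the potential modified KdV and potential Kupershmidt equations.

**Theorem C** ([14, §§5–6]; see also [6]). *Let $L=\partial^n+q_{n-2}\partial^{n-2}+\dots+q_0$ commute with a monic differential operator of order prime to $n$, all coefficients being holomorphic near $x=0$. Then the $q_i$ are meromorphic on $\mathbb C$. Moreover, every local solution of $L\psi=0$ extends to a single-valued holomorphic function outside a closed discrete subset of $\mathbb C\setminus\{0\}$.*

For the last assertion, the Baker function of [14] gives a single-valued basis of eigenfunctions for every large eigenvalue. The monodromy is entire in the eigenvalue, so it is also trivial at $0$.

## 3. A complete list of integrable equations for $\lambda\le0$

Both equations below have $\lambda=0$. Components are defined by $\Phi=\xi+\theta v$.

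**(i) Supersymmetric Ibragimov–Shabat equation**

$$\Phi_t=\Phi_3+3u^2\Phi_2+(6uu_1+3u^4)\Phi_1+3u_1^2\Phi-3\Phi\Phi_1\Phi_2. \tag{6}$$

Its components satisfy

$$\begin{aligned}
v_t&=v_3+3v^2v_2+9vv_1^2+3v^4v_1-3(v\xi_1\xi_2+v_1\xi\xi_2+v_2\xi\xi_1),\\
\xi_t&=\xi_3+3v^2\xi_2+(6vv_1+3v^4)\xi_1+3v_1^2\xi-3\xi\xi_1\xi_2.
\end{aligned}$$

Each field enters the equation for the other, so this is a nontrivial extension of (2). The terms of $\xi_t$ linear in $\xi$ have the same form as the vector equation of Sokolov and Wolf [15].

**(ii) Purely fermionic equation**

$$\Phi_t=\Phi_3-3\Phi\Phi_1\Phi_2. \tag{7}$$

Its component system is triangular and has a linear bosonic limit:

$$v_t=v_3-3(v\xi_1\xi_2-v_1\xi\xi_2+v_2\xi\xi_1),\qquad \xi_t=\xi_3-3\xi\xi_1\xi_2.$$

The two hierarchies have a common closed form. For $\varepsilon\in\{0,1\}$ and odd $m$, put $r=\varepsilon u^2-\Phi\Phi_1$ and $\nabla=\partial+r$, and define

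$$S^\varepsilon_m=\nabla^m\Phi-\sigma_m\Phi,\qquad
\sigma_m=\sum_{i=0}^{m-1}(-1)^i\Big(\varepsilon(\nabla^iu)(\nabla^{m-1-i}u)-(\nabla^i\Phi)(\nabla^{m-i}\Phi)\Big). \tag{8}$$

**Proposition 1.** *For fixed $\varepsilon$, the $S_m^\varepsilon$ commute. The right-hand sides of (6) and (7) are $S_3^1$ and $S_3^0$. The substitution $\Psi=E\Phi$, where $E_x=rE$ and $E_t=\sigma_mE$, takes $\Phi_t=S_m^\varepsilon$ to $\Psi_t=\Psi_m$.*

The substitution is modelled on the known linearization of (2) [2]. Our main result says that there are no further equations.

**Theorem 1.** *Let (1) be nonlinear and $\lambda$-homogeneous with $\lambda\le0$. The following are equivalent:*

1. *the equation is integrable;*
2. *it has a higher symmetry;*
3. *$\lambda=0$, $n$ is odd, and $K=S_n^0$ or $K=S_n^1$ after rescaling $\Phi$.*

The proof does not use the list of [16]. Combining the two results covers every weight.

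**Corollary 1.** *A nonlinear homogeneous equation (1), of any order and any real weight, is integrable if and only if, up to rescaling, it belongs to one of sixteen hierarchies: the fourteen of [16] and the two in (8). In particular, $\lambda\in\{0,\frac12,\frac32\}$.*

Now let (1) be any nonlinear polynomial equation. For a nonlinear monomial of $K$, let $d$ be its degree and $N$ its number of derivatives, with $\mathcal D$ counted as $\frac12$. Set

$$\lambda(K)=\min\frac{n-N}{d-1}.$$

For $\lambda=\lambda(K)$, no term of $K$ has greater weight than $\Phi_n$. The terms of the same weight as $\Phi_n$ form the *principal part* of $K$, which is nonlinear.

**Corollary 2.** *The principal part of any nonlinear integrable polynomial equation (1) belongs, up to rescaling, to one of the sixteen hierarchies. In particular, every monomial of $K$ has at most $n$ derivatives, and $\deg K\le2n+1$.*

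## 4. Symbolic representation and symmetries of coprime order

We recall the symbolic representation from [16, §4]. The factors $\Phi_k$ of a monomial are replaced by $\zeta_i^k$ and the factors $u_k$ by $z_j^k$. The result is antisymmetrized in the $\zeta_i$ and symmetrized in the $z_j$. A polynomial thus has one symbol for each choice of the numbers of fermionic and bosonic factors, and divisibility statements refer to each of these symbols. We write $K_l$ for the part of $K$ of degree $l$.

On terms of degree $l$, the map $[\Phi_k,\cdot\,]$ multiplies symbols by

$$G_k(y_1,\dots,y_l)=(y_1+\dots+y_l)^k-y_1^k-\dots-y_l^k,$$

where the $y_i$ run over all the $\zeta$'s and $z$'s. For $k,l\ge2$, this polynomial has degree exactly $k-1$ in each variable.

**Theorem D** [1, 12]. *Let $m,n\ge2$ be distinct.*

- *For $l=2$, $\gcd(G_m,G_n)$ divides $G_7=7y_1y_2(y_1+y_2)(y_1^2+y_1y_2+y_2^2)^2$, and $G_7$ divides $G_k$ whenever $k\equiv1\pmod 6$.*
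- *For $l=3$, the gcd is $1$ if $mn$ is even. Otherwise it is $G_3=3(y_1+y_2)(y_1+y_3)(y_2+y_3)$, and $G_n/G_3$ is prime to $G_3$.*
- *For $l\ge4$, the gcd is $1$.*

A *formal* symmetry is a solution of $[K,S]=0$ that is a series in ascending degree. The next lemma is the extension argument of [12].

**Lemma 1.** *Let $K$ have linear part $\Phi_n$ and a higher symmetry $Q$ with linear part $\Phi_m$. Let $S$ be odd.*

*(a) A formal symmetry of $K$ is determined by its linear part, and any two odd formal symmetries commute.*

*(b) If $[K,S]$ begins in degree $l\ge2$ with a term $Z$, then $G_n$ divides $G_m\widehat Z$, where $\widehat Z$ is the symbol of $Z$.*

*(c) If $l\ge4$, then $S$ can be corrected to a formal symmetry by terms of degree at least $l$. The result is homogeneous if $K$ and $S$ are.*

*The same statements hold modulo $\mathfrak J$ and for classical equations.*

*Proof.* The lowest part of a symmetry without linear part is annihilated by $G_n\ne0$, so the symmetry vanishes. The bracket of two odd symmetries has no linear part. This proves (a).

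The Jacobi identity gives $[K,[Q,S]]=[Q,[K,S]]$. Hence $[Q,S]$ also begins in degree $l$, with a term $Z'$ satisfying $G_n\widehat{Z'}=G_m\widehat Z$. This proves (b).

For $l\ge4$, Theorem D now shows that $\widehat Z/G_n$ is a polynomial. Subtract the corresponding term from $S$ and repeat. ∎

The uniqueness in (a) needs no $Q$ and holds for every equation (1), since $G_n+\sum_{i<n}c_iG_i\neq0$. An integrable equation therefore has symmetries with linear parts $q(\partial)\Phi$ or $q(\partial)u$ of unbounded order. In the second case $[Q,Q]$ is an odd symmetry with linear part $2q(\partial)^2\Phi_1$. Taking homogeneous components proves the implication $1\Rightarrow2$ of Theorem 1.

**Lemma 2.** *Let (1) be nonlinear and homogeneous, with a higher symmetry. Suppose that $\lambda=0$ or that $K-\Phi_n\in\mathfrak J$. Then $n$ is odd, $K_2=0$ and $K_3\ne0$. Each symbol of $K_3$ has the form $(G_n/G_3)\,g$, where $g$ is a polynomial of degree at most two in each variable.*

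*Proof.* For $\lambda=0$, each monomial has an odd number of fermionic factors and an even number of bosonic ones. So in both cases the lowest nonlinear part $K_l$ has $l\ge3$. Each of its nonzero symbols $h$ satisfies $G_n\mid G_mh$ and has degree at most $n-1$ in each variable.

If $G_n\mid h$, then $h$ is a constant multiple of $G_n$, so it is symmetric and of total degree $n$. When $\lambda=0$, this degree forces all $l$ factors to be fermionic. In both cases $h$ is therefore antisymmetric in at least three variables, a contradiction. The assertions now follow from Theorem D. ∎

We next need a *polynomial* symmetry whose order is prime to $n$. For classical equations, Chen [3] constructed formal symmetries without any assumption on weights. He proved them polynomial when the nonlinearity has order less than $n-1$. The cubic step below follows [12, 3].

**Proposition 2.** *Let $A$ be $\mu$-admissible, with $\mu$ arbitrary, and put $k=6n+1$. Then (4) has a solution $B=\partial^k+\sum_{i<k}b_i\partial^i$ with polynomial coefficients $b_i$ of weight $k-i$. Moreover, $Bu-u_k$ has order less than $k$.*

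*Proof.* We work modulo $\mathfrak J$, with $K=A\Phi$ and a higher symmetry $Q$ with linear part $\Phi_m$.

*Quadratic terms.* The denominator of

$$R(\zeta,z)=\widehat{K_2}/G_n=\widehat{Q_2}/G_m$$

divides $G_7$. So $G_kR$ is the symbol of a polynomial $S_2$. The bracket $[K,\Phi_k+S_2]$ has no terms of degree less than three, and its cubic symbol is

$$\widehat Z=\widehat{[K_2,S_2]}-G_k\widehat{K_3}.$$

*Cubic terms.* We claim that $G_n\mid\widehat Z$. By Lemma 1(b) and Theorem D, it suffices to treat odd $m,n$ and to show that $\widehat{[K_2,S_2]}$ vanishes on the three planes $G_3=0$.

This symbol is a sum over the three splittings of $\{\zeta,z_1,z_2\}$ into a pair $\{y,y'\}$ and a single variable $y''$:

$$\sum T\cdot\big(G_k(y,y')\,G_n(y+y',y'')-G_n(y,y')\,G_k(y+y',y'')\big). \tag{9}$$

The three factors $T$ do not depend on $k$. They are

$$\tfrac12R(\zeta,z_1)R(\zeta+z_1,z_2),\quad \tfrac12R(\zeta,z_2)R(\zeta+z_2,z_1),\quad \tfrac12\big(R(z_1,z_2)+R(z_2,z_1)\big)R(\zeta,z_1+z_2).$$

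Fix a pair, put $s=y+y'$, and take a generic point of the plane $s=0$. For each splitting and each odd $j$, the two factors $G_j$ occurring in (9) add up to $G_j(\zeta,z_1,z_2)$, which vanishes there. The two summands belonging to the other pairs have regular $T$, so they vanish.

In the remaining summand, $T$ has at most a double pole in $s$. For odd $j\ge3$ we have

$$G_j(y,y')=-jy^{j-1}s+O(s^2),\qquad G_j(s,y'')=j(y'')^{j-1}s+O(s^2).$$

So the value of (9) on the plane is

$$nk\,(s^2T)|_{s=0}\,\big(y^{n-1}(y'')^{k-1}-y^{k-1}(y'')^{n-1}\big).$$

With $m$ in place of $k$ this must vanish, since $\widehat{[K_2,Q_2]}=G_m\widehat{K_3}-G_n\widehat{Q_3}$. As $m\ne n$, we get $(s^2T)|_{s=0}=0$, and the claim follows.

Lemma 1(c) now gives a homogeneous formal solution $B$ of (4).

*Polynomiality.* Let $M$ be monic of order $n$, with lower coefficients that are polynomials without constant terms. Let $N=\partial^k+N_1+N_2+\cdots$, where $N_j$ is a differential operator with coefficients of degree $j$. Suppose that $W=N_t-[M,N]$ has order less than $n$.

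If some $N_j$ had order $q\ge k$, take the least such $j$ and let $c$ be the leading coefficient of $N_j$. The coefficient of $\partial^{n+q-1}$ in the degree-$j$ part of $W$ would be $-n\,\partial c\ne0$. Hence $N=\partial^k+\sum_{i<k}c_i\partial^i$.

The coefficient of $\partial^{n+i-1}$ in $W$ expresses $n\,\partial c_i$ polynomially through the coefficients of $M$, the $c_j$ with $j>i$, and their $x$- and $t$-derivatives. A coefficient of $W$ enters only for $i=0$. A series with polynomial $x$-derivative is a polynomial. By descending induction, $c_i$ is polynomial for $i\ge1$, and so is $c_0$ if $W$ has polynomial coefficients.

First take $M=(Au)_*$ and $N=(Bu)_*$, using (3). Then $Bu-u_k$ has order less than $k$ and is a polynomial up to a series in $u$ alone. A term $u^j$ of that series requires $(j-1)\mu=k$, so there is at most one. Thus $Bu$ is a polynomial. Now take $M=A$, $N=B$ and $W=A_\tau$. ∎

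## 5. Classification of equations with $\lambda\le0$

We first show that admissible operators with $\mu<\frac12$ have constant coefficients. In Propositions 3–5, $B$ is the operator of Proposition 2, $F=Au$ and $H=Bu$.

### 5.1. Admissible operators

**Proposition 3.** *If $A$ is $\mu$-admissible and $Au=u_n$, then $A=\partial^n$.*

*Proof.* We use leading symbols, as in the study of commuting elements of the Weyl algebra [5]. By Lemma 1(a), $H=u_k$, so both flows in (4) preserve polynomial degree.

Suppose that $A\ne\partial^n$. Let $\kappa>0$ be the largest of the numbers $\deg a_i/(n-i)$ and $\deg b_i/(k-i)$, taken over the nonzero coefficients. Give $\partial$ degree $\kappa$ and each $u_j$ degree $1$. The leading symbols $\alpha(z)$ and $\beta(z)$ of $A$ and $B$ are then monic in $z$ and homogeneous of degrees $n\kappa$ and $k\kappa$.

The left-hand side of (4) has degree at most $k\kappa$. The part of (4) of degree $(n+k-1)\kappa$ therefore reads

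$$\alpha_z\beta_x-\beta_z\alpha_x=0.$$

The same relation holds with $\gamma=\alpha^k-\beta^n$ in place of $\beta$. If $\gamma\ne0$, the highest power of $z$ in this relation shows that the leading coefficient of $\gamma$ is constant. This is impossible, because $\gamma$ is homogeneous of degree $nk\kappa$ and has degree less than $nk$ in $z$.

Hence $\alpha^k=\beta^n$. Since $\gcd(n,k)=1$, unique factorization gives $\alpha=(z+p)^n$ and $\beta=(z+p)^k$. By the choice of $\kappa$, the polynomial $p$ is nonzero and has degree $\kappa$. The part of $Au$ of highest degree is then $p^nu$, which contradicts $Au=u_n$. ∎

**Proposition 4.** *If $A$ is $0$-admissible, then $Au=u_n$.*

*Proof.* Suppose that $F$ is nonlinear, and let $y(u)$ be given by Theorem B. By Lemma 1(a), the substitution takes $F$ and $H$ to members of the same hierarchy.

The members of these hierarchies do not contain $y$ itself. Their quadratic symbols are zero or divisible by $z_1^2z_2^2$, so the member of order $n$ has no term $y_1y_{n-1}$. Therefore

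$$\frac{\partial F}{\partial u_{n-1}}=n\,\frac{y''(u)}{y'(u)}\,u_1 .$$

It follows that $y''/y'$ is a polynomial. So $y(u)$ is an entire function of finite order, and $y'$ has no zeros.

We now choose a common stationary solution of the two flows. In the linear case take $y=x$. In the cases (5) take $y=\log(1+x)$, which is a stationary solution of both equations. Their linearizations at this solution send $(1+x)^s$ to

$$s(s+1)(s-4)(1+x)^{s-3}\quad\text{and}\quad s(s+1)(s-2)(s-3)(s-6)(1+x)^{s-5},$$

respectively. A member of order $j\ge2$ evaluates to $c(1+x)^{-j}$, and this lies in the kernel of the linearization. Hence $c=0$, and the solution is stationary for the whole hierarchy.

Accordingly, put $x(u)=y(u)$ in the linear case and $x(u)=e^{y(u)}-1$ otherwise. Let $u(x)$ be the local inverse with $u(0)=0$. On this function $F=H=0$. By (4), $A$ and $B$ become commuting ordinary differential operators of coprime orders, and $A$ annihilates $u(x)$.

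By homogeneity, $a_{n-1}=nP'(u)u_1$ for some polynomial $P$. The operator $L=e^{P(u)}Ae^{-P(u)}$ satisfies the hypotheses of Theorem C and annihilates $\psi=ue^{P(u)}$. So $\psi$ is single-valued and holomorphic outside a closed discrete set $\Sigma\not\ni0$, and $\psi(0)=0$. By the identity theorem,

$$ue^{P(u)}=\psi(x(u))$$

holds on the whole connected set $\mathbb C\setminus x^{-1}(\Sigma)$. Consequently the entire function $x(u)$ vanishes only at $u=0$.

In the cases (5), $y(u)$ then omits all the values $2\pi ij$ with $j\in\mathbb Z\setminus\{0\}$, contrary to Picard's theorem. In the linear case, Hadamard's theorem gives $y=ue^{q(u)}$ with $q$ a polynomial. Since $y'=(1+uq')e^q$ has no zeros, $q$ is constant. Then $F=u_n$, a contradiction. ∎

**Proposition 5.** *If $A$ is $\mu$-admissible with $\mu<0$, then $Au=u_n$.*

*Proof.* Suppose that $F$ is nonlinear. We degenerate it to an equation of weight in $[0,1)$. For real $s\ge0$, give $u_j$ the *level* $\max(j-s,0)$. For integer $s$, this is the level grading of [11].

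At $s=0$, a nonlinear monomial of $F$ of degree $d$ has level $n-(d-1)\mu>n$. At $s=n-1$ it has level $0$, while $u_n$ has level $1$. By continuity, there is an $s\in(0,n-1)$ at which the greatest level of a nonlinear monomial of $F$ equals $n-s$. Fix this $s$, and put $q=\lceil s\rceil\ge1$ and $\nu=q-s\in[0,1)$.

Let $\bar F$ and $\bar H$ be the parts of $F$ and $H$ of greatest level, and let $h\ge k-s$ be the level of $\bar H$. The operator

$$\bar\partial=\sum_{j\ge q}u_{j+1}\frac{\partial}{\partial u_j}$$

raises levels by $1$, whereas $\partial-\bar\partial$ raises them by at most $\nu<1$.

Consider the derivation $\sum_j(\partial^jF)\,\partial/\partial u_j$. Its terms with $j<q$ raise levels by at most $n-s+j<n$. Its leading part is therefore $\sum_{j\ge q}(\bar\partial^j\bar F)\,\partial/\partial u_j$, which raises levels by $n$. The same holds for $H$, with $h+s$ in place of $n$. Taking the terms of level $n+h$ in $[F,H]=0$ and applying $\bar\partial^q$, we find that the equations

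$$p_t=\bar\partial^q\bar F,\qquad p_\tau=\bar\partial^q\bar H \tag{10}$$

for $p=u_q$ commute. The variables $u,\dots,u_{q-1}$ occur in (10) only as constant parameters. We give them generic values.

A nonlinear monomial of $F$ has order less than $n$, so it needs at least two factors of positive level to reach level $n-s$. The first equation in (10) is thus a nonlinear polynomial equation with linear part $p_n$ and nonlinear terms of order less than $n$. It is homogeneous, with $p$ of weight $\nu$.

If $h>k-s$, the second equation would be a nonzero symmetry without linear part, contrary to Lemma 1(a). So $h=k-s$, and its linear part is $p_k$. Since $q\ge1$, the two right-hand sides are total derivatives, say $\partial U$ and $\partial V$.

Suppose that $\nu>0$. By Theorem A, $\partial U$ belongs to the hierarchy of (2). Its cubic symbol is a nonzero multiple of $(G_n/G_3)(e_1^2+e_2)$, where the $e_i$ are the elementary symmetric polynomials in $z_1,z_2,z_3$. This is not divisible by $e_1$, so it is not the symbol of a total derivative.

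Suppose that $\nu=0$. Then (3), applied to $\partial U$ and $\partial V$, shows that the operators $U_*\partial$ and $V_*\partial$ satisfy (4). Thus $U_*\partial$ is $0$-admissible, while $(U_*\partial)p=\partial U$ is nonlinear. This contradicts Proposition 4. ∎

### 5.2. Negative weight

Let (1) be nonlinear and $\lambda$-homogeneous with $\lambda<0$, and suppose that it has a higher symmetry. Its operator $A$ is $\mu$-admissible with $\mu<\frac12$. Theorem A and Propositions 4 and 5 give $Au=u_n$. Proposition 3 then gives $A=\partial^n$, that is, $K-\Phi_n\in\mathfrak J$.

By Lemma 2, $K_3$ has the symbol $(G_n/G_3)\,g(\zeta_1,\zeta_2,\zeta_3)$, where $g\ne0$ is antisymmetric and has degree at most two in each variable. So $g$ is a constant multiple of the Vandermonde determinant, and $K_3$ has weight $n+3\lambda$. This must equal $n+\lambda$, which contradicts $\lambda<0$.

### 5.3. Weight zero

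Let (1) be nonlinear and $0$-homogeneous, with a higher symmetry, and take the symbols $g$ of Lemma 2. For odd $j\ge3$, add to $\Phi_j$ the cubic terms with symbols $(G_j/G_3)g$. The result commutes with $K$ through degree three, so it extends to a formal symmetry of weight $j$. This symmetry is a polynomial, because $\Phi^2=0$ and all other variables have positive weight.

Taking $j=3$ and $j=5$ gives commuting symmetries $S$ and $Q$. Listing the odd monomials of weight three, we have

$$S=\Phi_3+a\,u^2\Phi_2+b\,uu_1\Phi_1+c\,uu_2\Phi+d\,u_1^2\Phi+e\,\Phi\Phi_1\Phi_2+S', \tag{11}$$

where $S'$ is a combination of $u^4\Phi_1$, $u^3u_1\Phi$ and $u^6\Phi$. The constants $a,\dots,e$ are not all zero.

We determine them by the method of formal recursion operators [10], using even pseudo-differential operators in $\mathcal D$, where $\mathcal D$ has order $\frac12$. Let $t$ denote the flow of $S$. We have

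$$S_*=\partial^3+c\,u\Phi\,\mathcal D\partial^2+(au^2+e\Phi\Phi_1)\partial^2+\cdots.$$

Put $L=(Q_*)^{1/5}=\partial+\ell\mathcal D+\ell_0+\cdots$ and $Y=S_*-L^3$. By (3), $(L^5)_t-[S_*,L^5]$ has order at most $\frac52$. Hence $L_t-[S_*,L]$ has order at most $-\frac32$, and

$$Y_x\equiv[Y,L-\partial]-L_t \tag{12}$$

modulo operators of negative order.

The coefficients of $Y$ and $L-\partial$ have no constant terms. The commutator of even operators of orders at most $1$ and $\frac12$ has order at most $1$. Induction on the degree of the coefficients in (12) therefore shows that $Y=\alpha\partial+\beta\mathcal D+\cdots$ has order at most $1$. In particular, $3\ell=c\,u\Phi$.

The coefficients of $\partial$ and $\mathcal D$ in (12) give

$$\alpha_x=2\ell\beta-\ell\,\mathcal D\alpha,\qquad
\beta_x=-\ell_t+\alpha\ell_x+\beta\,\mathcal D\ell-\ell\,\mathcal D\beta .$$

So $\alpha$ has no quadratic part, and the quadratic part of $\beta$ is $-\frac c3(u\Phi_2-u_1\Phi_1+u_2\Phi)$. The quartic part of $\alpha_x$ is then

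$$-\tfrac29c^2\,(u^2\Phi\Phi_2-uu_1\Phi\Phi_1).$$

The only possible primitive is a multiple of $u^2\Phi\Phi_1$, whose derivative is $u^2\Phi\Phi_2+2uu_1\Phi\Phi_1$. Hence $c=0$.

Now $\ell=0$, and the same induction shows that $Y$ has order at most $0$. Thus $3\ell_0=\rho:=au^2+e\Phi\Phi_1$, and the terms of order zero in (12) show that $\rho_t$ is a total derivative.

Modulo total derivatives, $\frac12\rho_t\equiv au\,\mathcal DS+eS\Phi_1$. The cubic part of $\mathcal DS$ is

$$au^2u_2+(b+d)uu_1^2+(2a-b+e)u\Phi_1\Phi_2-(2d+e)u_1\Phi\Phi_2+eu_2\Phi\Phi_1 .$$

Integrating by parts, with $\Phi\Phi_2=(\Phi\Phi_1)_x$, we reduce the quartic part of $\frac12\rho_t$ to

$$a(b+d-3a)u^2u_1^2+a(2a-b)u^2\Phi_1\Phi_2+\big(2a(d+e)uu_2+(2ad+ae+de)u_1^2\big)\Phi\Phi_1 .$$

Treat $\Phi$ and $u$ as independent functions of $x$. The coefficients of $\Phi_3$ and then of $\Phi_1$ in the variational derivative with respect to $\Phi$ show that both fermionic terms vanish. The first term also vanishes, since $u^2u_1^2$ is not a total derivative. There are two cases.

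- If $a\ne0$, then $b=2a$, $d=a$ and $e=-a$. Rescaling $\Phi$ so that $a=3$ gives the cubic terms of (6).
- If $a=0$, the bosonic limit of $S$ has no term $u^2u_2$, so it is linear by Theorem A. Proposition 3 gives $b=d=0$. Hence $e\neq0$, and rescaling gives the cubic terms of (7).

Thus the commuting pairs $(S,Q)$ and $(S_3^\varepsilon,S_5^\varepsilon)$ agree through degree three, for $\varepsilon=1$ or $\varepsilon=0$ respectively. If they first differed in degree $l\ge4$, the differences in that degree would satisfy $G_3\widehat{\Delta Q}=G_5\widehat{\Delta S}$. By Theorem D, $G_3$ would divide $\widehat{\Delta S}$, which has degree at most one by (11). Both differences would therefore vanish.

So $S=S_3^\varepsilon$. Both $K$ and $S_n^\varepsilon$ are symmetries of $S$ with linear part $\Phi_n$, and Lemma 1(a) gives $K=S_n^\varepsilon$.

This proves $2\Rightarrow3$ in Theorem 1, and $3\Rightarrow1$ follows from Proposition 1. ∎

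### 5.4. Equations that are not homogeneous

*Proof of Corollary 2.* Use the weights with $\lambda=\lambda(K)$. By the remark after Lemma 1, $K$ has odd symmetries $Q$ whose linear parts have arbitrarily large order $m$.

On nonlinear terms, $[K_1,\cdot\,]$ raises the greatest weight by exactly $n$, since $G_n\ne0$. The relations

$$[K_1,Q_j]=-\sum_{i=2}^j[K_i,Q_{j+1-i}]$$

show by induction that no term of $Q$ has weight greater than $m+\lambda$. The part of $Q$ of weight $m+\lambda$ is then a nonzero symmetry of the principal part of $K$. So the principal part is integrable, and Corollary 1 applies.

Since $\lambda(K)\ge0$, every monomial has at most $n$ derivatives. Each factor other than $\Phi$ carries at least half a derivative, and $\Phi$ occurs at most once. Hence $\deg K\le2n+1$. ∎

## 6. Conclusions and discussions

Together with [16], Theorem 1 completes the classification of homogeneous polynomial equations (1). Weight zero contributes two hierarchies, and negative weights contribute none. The result for negative weights needs both polynomiality and the order condition in (1).

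Without polynomiality, one has the equation

$$\Phi_t=\Phi_3-\tfrac34\,\mathcal D\Big(\frac{u_1^2}{1+u}\Big),$$

with $\lambda=-\frac12$. It belongs to the commuting family induced by $y_t=y_m$, with $m$ odd and $y^2=1+u$.

Without the order condition, one can use the polynomial automorphism $\Phi\mapsto\Phi+\Phi\Phi_1\Phi_2$, whose inverse is $\Phi\mapsto\Phi-\Phi\Phi_1\Phi_2$. It takes $\Phi_t=\Phi_n$ to an integrable polynomial equation with $\lambda=-\frac32$, whose cubic terms contain $\Phi_{n+1}$.

We have not classified the terms of lower weight that can be added to the principal parts in Corollary 2, although for each order this is now a problem in finitely many coefficients. Bosonic superfields are also not treated here.

## Appendix A. Proof of Proposition 1

Adjoin to $\mathfrak R$ the constants and an even invertible element $E$ with $\partial E=rE$. Put

$$\Psi_k=\partial^k(E\Phi)=E\nabla^k\Phi,\qquad w_k=\partial^k(Eu)=E\nabla^ku.$$

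Since $\Phi^2=0$, this change of variables is triangular for the ordering $\Phi,u,\Phi_1,u_1,\dots$. The extended algebra is therefore freely generated by the $\Psi_k$ and $w_k$ over $\mathbb C[E^{\pm1}]$. With $\omega=\frac12E^2$, we have $\partial\omega=\varepsilon w^2-\Psi\Psi_1$.

For odd $m$, define an even derivation $Y_m$ by $Y_m\Psi_k=\Psi_{k+m}$, $Y_mw_k=w_{k+m}$ and

$$Y_m\omega=\sum_{i=0}^{m-1}(-1)^i(\varepsilon w_iw_{m-1-i}-\Psi_i\Psi_{m-i})=E^2\sigma_m .$$

The $x$-derivative of this sum telescopes to $Y_m(\varepsilon w^2-\Psi\Psi_1)$, so $Y_m$ commutes with $\partial$. We also have $Y_mE=\sigma_mE$ and $Y_m\Phi=S_m^\varepsilon$.

The derivation $[Y_m,Y_j]$ commutes with $\partial$ and kills all $\Psi_k$ and $w_k$. Its value on $\omega$ is thus a quadratic form in these variables with zero $x$-derivative, and so it vanishes. Hence $[Y_m,Y_j]=0$.

For $\varepsilon=0$, the $S_m^0$ lie in the subalgebra generated by the $\Phi_k$, where $Y_m$ agrees with $X_{S_m^0}$. So they commute.

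For $\varepsilon=1$ we have $r=\mathcal D(u\Phi)$. Extend $\mathcal D$ by $\mathcal DE=u\Phi E$. Then $\mathcal D^2=\partial$, $\mathcal D\Psi=w$ and $\mathcal D\omega=w\Psi$. The preceding argument, applied to $[Y_m,\mathcal D]$, shows that this derivation vanishes. So $Y_m=X_{S_m^1}$ on $\mathfrak R$, and the $S_m^1$ commute.

In both cases $Y_m\Psi=\Psi_m$ is the stated linearization. Each $S_m^\varepsilon$ has weight $m$ for $\lambda=0$, which forces its nonlinear terms to have order less than $m$.

Finally, for $m=3$,

$$\begin{aligned}
\nabla^3\Phi&=\Phi_3-\Phi\Phi_1\Phi_2+\varepsilon\big(3u^2\Phi_2+(6uu_1+3u^4)\Phi_1+(2uu_2+2u_1^2+6u^3u_1+u^6)\Phi\big),\\
\sigma_3\Phi&=2\Phi\Phi_1\Phi_2+\varepsilon(2uu_2-u_1^2+6u^3u_1+u^6)\Phi .
\end{aligned}$$

Subtracting gives (6) and (7). ∎

## References

1. F. Beukers, On a sequence of polynomials, *J. Pure Appl. Algebra* 117/118 (1997), 97–103.
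2. F. Calogero, The evolution partial differential equation $u_t=u_{xxx}+3(u_{xx}u^2+3u_x^2u)+3u_xu^4$, *J. Math. Phys.* 28 (1987), 538–555.
3. L. Chen, A remark of the Sanders–Wang's theorem on symmetry-integrability, arXiv:math-ph/0503070.
4. L. Delisle and A. Jaouadi, A classification of Hirota-integrable supersymmetric bilinear KdV-type equations, arXiv:2609.14372.
5. J. Dixmier, Sur les algèbres de Weyl, *Bull. Soc. Math. France* 96 (1968), 209–242.
6. P. G. Grinevich and S. P. Novikov, On the s-meromorphic OD operators, arXiv:1510.06770.
7. N. Kh. Ibragimov and A. B. Shabat, Infinite Lie–Bäcklund algebras, *Funct. Anal. Appl.* 14 (1980), 313–315.
8. A. V. Kiselev and T. Wolf, Classification of integrable super-systems using the SsTools environment, arXiv:nlin/0609065.
9. A. V. Mikhailov, V. Novikov and J. P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
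10. A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, The symmetry approach to classification of integrable equations, in *What Is Integrability?*, Springer, 1991, 115–184.
11. E. Mizrahi and A. H. Bilge, A new graded algebra structure on differential polynomials: level grading and its application to the classification of scalar evolution equations in 1+1 dimension, arXiv:1204.3171.
12. J. A. Sanders and J. P. Wang, On the integrability of homogeneous scalar evolution equations, *J. Differential Equations* 147 (1998), 410–434.
13. J. A. Sanders and J. P. Wang, On the integrability of non-polynomial scalar evolution equations, *J. Differential Equations* 166 (2000), 132–150.
14. G. Segal and G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* 61 (1985), 5–65.
15. V. V. Sokolov and T. Wolf, Classification of integrable polynomial vector evolution equations, arXiv:nlin/0611038.
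16. K. Tian and J. P. Wang, Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations, arXiv:1607.03947.
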